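# A SHARP THRESHOLD FOR THE EXISTENCE AND EFFICIENCY OF THE CONDITIONAL LOGISTIC LIKELIHOOD ESTIMATOR

Claude

*Autonomous unpublished manuscript*

Let $Y_1,\ldots,Y_n$ follow a logistic regression on a fixed number of exposures and $q$ integer-valued confounders, and let the confounder effects be removed by conditioning on their sufficient statistic. With $h$ the entropy of an outcome given its covariates, the conditional likelihood is shown to have a sharp transition at $q^*=2nh/\log n$. Above $q^*$ it is exponentially flat near the true parameter and the conditional maximum likelihood estimator does not exist. Below $q^*$ the estimator exists and is $\sqrt n$-consistent. For weakly dependent confounders it is asymptotically normal and fully efficient all the way up to the threshold, and exact conditional confidence intervals have the efficient length. The results hold for cohort and case-control sampling, without sparsity. They follow from an inequality that bounds the Fisher information lost by conditioning in terms of a Shannon information.

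**1. Introduction.** The odds ratio reported in a case-control study is nearly always adjusted for confounders, and these may be numerous: diagnoses, prescriptions, genotypes. In the logistic model their coefficients can be removed exactly by conditioning on their sufficient statistic. This gives the conditional likelihood of Cox (1970) and the tests and intervals of exact logistic regression [Mehta and Patel (1995)]. Each added confounder shrinks the conditional sample space, which eventually contains only the observed data. It is therefore natural to ask how many confounders can be conditioned away, and how much information is lost in doing so.

The classical theory concerns strata. When there are many small strata the conditional likelihood is a product of independent factors [Andersen (1970) and Hahn (1997)]. For one large stratum the conditional law is the rejective sampling scheme of Hájek (1964), and Arratia, Goldstein and Langholz (2005) obtained the asymptotics from a high-order local central limit theorem. They asked when the estimator is efficient, and whether the analysis extends to conditioning on more than the number of cases. With a growing number of overlapping constraints the likelihood does not factor, and the error bounds for saddlepoint approximations in Tang and Reid (2021) require the dimension to be a small power of the sample size $n$.

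More is known about the unconditional estimator. With $q$ nuisance parameters its classical normal limit in general requires $q^2/n\to0$ [Portnoy (1988)], and bias corrections extend the range to about $n^{2/3}$ [Lin et al. (2024); see Sartori (2003) for strata]. For Gaussian covariates the estimator exists until $q$ is a certain multiple of $n$, but it becomes inconsistent before it ceases to exist [Sur and Candès (2019) and Candès and Sur (2020)].

We show that the conditional likelihood behaves differently. Let $h$ be the entropy of one outcome given its covariates, and put

$$q^*=\frac{2nh}{\log n}.$$

If $q\ge(1+\varepsilon)q^*$, the conditional likelihood is degenerate and the estimator does not exist (Theorem 2.1). If $q\le(1-\varepsilon)q^*$, the estimator exists and is $\sqrt n$-consistent (Theorem 5.1). These two results allow strong dependence among the confounders. When the dependence is weak, the estimator is asymptotically normal and efficient throughout the range $q\le(1-\varepsilon)q^*$ (Theorem 5.2). To first order, conditioning then costs nothing below the threshold and everything above it.

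In Section 2 we study the conditional sample space. The form of $q^*$ is familiar from coin weighing and pooled data, where binary labels are to be recovered from linear measurements chosen independently of them [Erdős and Rényi (1963), El Alaoui et al. (2016) and Scarlett and Cevher (2017); see Niles-Weed and Zadik (2021) for related all-or-nothing transitions]. Section 2 adapts the counting arguments of that literature to outcomes that depend on the design.

Counting alone is far too coarse for efficiency, which concerns fluctuations of order $\sqrt n$. The main step is Theorem 3.1, which converts entropy estimates with error $o(n)$ into control of the score with error $o(\sqrt n)$. It takes the place of a local limit theorem. In Section 4 it yields a conditional central limit theorem, which is applied to the estimator in Section 5. Section 6 treats nested case-control designs and describes what remains open.

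1.1. *The statistical model and likelihood.* A subject has an outcome $Y\in\{0,1\}$ and covariates $X=(z,a)$, where $z\in\mathbb R^d$ holds the exposures and $a=(a(1),\ldots,a(q))\in\mathbb Z^q$ the confounders. Under the law $P$ of $(X,Y)$,

$$P(Y=1\mid X)=p(X)=\frac{e^{\theta(X)}}{1+e^{\theta(X)}},\qquad \theta(X)=\gamma_0+\beta_0^{\mathsf T}z+\gamma^{\mathsf T}a. \tag{1}$$

The dimension $d$ is fixed. Everything else, including $q$ and $P$, may depend on $n$.

Let $f=P(Y=1)$. A *cohort sample* consists of $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. When $nf$ is an integer, a *case-control sample* is a cohort sample conditioned to contain exactly $nf$ cases. Here $P$ is the law of a sampled subject; its relation to the study base is given in Section 6. We write $\mathbf X$ and $\mathbf Y$ for all the covariates and outcomes, and $p_i=p(X_i)$, and similarly for other functions of $X$.

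For $\mathbf y\in\{0,1\}^n$ let

$$T(\mathbf y)=\sum_i z_iy_i,\qquad S(\mathbf y)=\sum_i(1,a_i)y_i,$$

and put $T=T(\mathbf Y)$, $S=S(\mathbf Y)$ and $\mathcal F=\{\mathbf y:S(\mathbf y)=S\}$. Under either form of sampling, the probability of the observed outcomes given $(S,\mathbf X)$ is the conditional likelihood

$$L(\beta)=\frac{\exp\{\beta^{\mathsf T}T\}}{\sum_{\mathbf y\in\mathcal F}\exp\{\beta^{\mathsf T}T(\mathbf y)\}}. \tag{2}$$

For $q=0$ this is the rejective sampling likelihood. We say that the estimator $\hat\beta$ *exists* if $L$ has a unique maximizer, and we write $\mathcal I(\beta)=-\nabla^2\log L(\beta)$.

Let $w=p(1-p)$, and define

$$h=-\mathbb E[p\log p+(1-p)\log(1-p)],\qquad \kappa=\frac{q\log n}{2n},$$

so that $q/q^*=\kappa/h$. For the inner product $\mathbb E[wg_1g_2]$, let $\ell(a)$ be the coordinatewise projection of $z$ on the affine functions of $a$. Let $m(a)=\mathbb E[wz\mid a]/\mathbb E[w\mid a]$ be its projection on all functions of $a$. Set

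$$\Sigma=\mathbb E[w(z-\ell)^{\otimes2}],\qquad \Sigma_*=\mathbb E[w(z-m)^{\otimes2}]\le\Sigma .$$

Then $\Sigma$ is the efficient information per subject in (1), and $\Sigma_*$ is its counterpart when the confounder effect is an arbitrary function of $a$.

1.2. *The probabilistic setup.* Throughout, $K$ and $C$ are constants not depending on $n$, and $C$ may change from line to line. We write $\|\cdot\|_k$ for the $L^k$ norm and $\|g\|_*=\inf\{c:\mathbb Ee^{|g|/c}\le2\}$. By Jensen's inequality, $\mathbb Ee^{|g|/c}\le C$ implies $\|g\|_*=O(c)$.

CONDITION 1.1. $\|\,|z|\,\|_*\le K$, and $\mathbb Ee^{c|\theta|}=O(1)$ for each $c>0$.

Since $1/w\le4e^{|\theta|}$, all moments of $1/w$ are then bounded. Hence $\mathbb Ew$, $f(1-f)$ and $h$ are bounded away from zero.

The next condition says that no confounder is nearly determined by those before it.

CONDITION 1.2. For all $j$ and $v$, $\operatorname{Var}a(j)\le K$ and $P(a(j)=v\mid a(1),\ldots,a(j-1))\le1-1/K$.

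For efficiency we use a form of weak dependence.

CONDITION 1.3. The law of $a$ lies between $\mu/K$ and $K\mu$, where $\mu$ is a law on a box $\prod_j\{0,\ldots,v_j\}$, $v_j\ge1$. With $\mu_j(\cdot\mid a)$ the conditional law of $a(j)$ given the other coordinates $a(-j)$:

(i) $\mu_j(v\mid a)\ge1/K$ for $0\le v\le v_j$.

(ii) $\sum_l c_{jl}\le K$ for all $j$, where $c_{jl}$ is the largest change in $\mu_j(\cdot\mid a)$, in total variation, produced by changing $a(l)$ alone.

(iii) $\operatorname{Var}_\mu\psi\le K\sum_j\mathbb E_\mu\operatorname{Var}_\mu(\psi\mid a(-j))$ for all functions $\psi$.

Condition 1.3 implies Condition 1.2 with a larger $K$. Given (i), it holds when $\mu$ is a product over blocks of bounded size, by the Efron–Stein inequality and comparison with the uniform law on each block. It also holds under (i) and Dobrushin's condition $\sum_lc_{jl}\le1-1/K$, which implies (iii) by Wu (2006).

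For example, all three conditions hold if the confounders are independent indicators with prevalences bounded away from 0 and 1, and $z$, $\beta_0$, $\mathbb E\theta$ and the Euclidean norm of $\gamma$ are bounded. The dependence of $z$ on $a$ is unrestricted.

We write $H$ and $I$ for Shannon entropy and mutual information, in natural units.

**2. The conditional sample space.** In Lemmas 2.1 and 2.2 the linear form of $\theta$ is not used, and $\theta$ may be any function satisfying Condition 1.1. For a sample of $\nu\le n$ independent subjects, let

$$\pi(\mathbf y)=\prod_{i\le\nu}p_i^{y_i}(1-p_i)^{1-y_i},\qquad k_n=\lceil n/\log n\rceil .$$

Write $\sum_{\mathbf y\in\mathcal F}\pi(\mathbf y)=Z_{\rm near}+Z_{\rm far}$, where $Z_{\rm near}$ collects the $\mathbf y$ that differ from $\mathbf Y$ in fewer than $k_n$ places.

LEMMA 2.1. *Let Conditions 1.1 and 1.2 hold, and put $\tau_k=\min\{1-1/K,\,Ck^{-1/2}\}$. For any signs $\epsilon_1,\ldots,\epsilon_k$,*

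$$\max_x\mathbb P\Big(\sum_{i\le k}\epsilon_ia_i=x\Big)\le\tau_k^{\,q}. \tag{3}$$

*Furthermore,*

$$\mathbb EZ_{\rm far}\le\exp\{-(1-o(1))\kappa n+o(n)\},\qquad Z_{\rm near}\le\exp\{-h\nu+o_p(n)\}. \tag{4}$$

PROOF. The Kolmogorov–Rogozin inequality [Rogozin (1961)] states that a sum of $k$ independent integer-valued variables, each with all atoms at most $1-1/K$, has all atoms at most $C_0(K/k)^{1/2}$, with $C_0$ absolute. The atoms of the sum are also at most $1-1/K$. Given the first $j-1$ coordinates of $a_1,\ldots,a_k$, their $j$th coordinates are independent and of this type. Multiplying over $j$ gives (3).

Let $\mathbf Y'$ be a conditionally independent copy of $\mathbf Y$ given $\mathbf X$, and put $\epsilon_i=Y_i-Y_i'$. Then $\mathbb EZ_{\rm far}$ is at most the probability that $\sum\epsilon_ia_i=0$ and at least $k_n$ of the $\epsilon_i$ are nonzero. Given all the $\epsilon_i$, the $X_i$ are independent, and those with $\epsilon_i\ne0$ have density $w/\mathbb Ew\le C$ with respect to the law of $X$. Select $k_n$ of these and condition on the other subjects. By (3),

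$$\mathbb EZ_{\rm far}\le C^{k_n}\tau_{k_n}^{\,q}.$$

This is the first bound in (4), as $k_n=o(n)$ and $\log\tau_{k_n}\sim-\frac12\log n$.

Only $e^{o(n)}$ vectors $\mathbf y$ differ from $\mathbf Y$ in fewer than $k_n$ places. For each of them, the Cauchy–Schwarz inequality gives

$$\log\frac{\pi(\mathbf y)}{\pi(\mathbf Y)}\le\Big(k_n\sum_i\theta_i^2\Big)^{1/2}=o_p(n).$$

Finally, $\log\pi(\mathbf Y)$ has mean $-h\nu$ and variance $O(n)$. □

THEOREM 2.1. *Let Conditions 1.1 and 1.2 hold, and suppose that $\liminf q/q^*>1$. There is $c>0$ such that, under cohort or case-control sampling, with probability tending to one, $\hat\beta$ does not exist and*

$$1-e^{-cn}\le L(\beta)\le1\qquad\text{for all }|\beta-\beta_0|\le c. \tag{5}$$

PROOF. Choose $\varepsilon>0$ with $\kappa\ge h+4\varepsilon$ for large $n$, and consider first a cohort sample. We exclude relations $\sum\epsilon_ia_i=0$ with $\epsilon_i\in\{-1,0,1\}$ and with $k$ nonzero terms, $1\le k<k_n$. By (3), the probability of such a relation with $k\le\sqrt n$ is at most $(2n+1)^{\sqrt n}(1-1/K)^q$. For $\sqrt n<k<k_n$ it is at most $e^{o(n)}(Cn^{-1/4})^q$. Both are $O(1/n)$, since $q\ge\varepsilon n/\log n$.

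By (4) and the inequalities of Markov and Chebyshev, outside a further event of probability $O(1/n)$,

$$Z_{\rm far}\le e^{-(h+2\varepsilon)n},\qquad\pi(\mathbf Y)\ge e^{-(h+\varepsilon)n},\qquad\sum_i|z_i|\le Cn .$$

Hence

$$\sum_{\mathbf y\in\mathcal F\setminus\{\mathbf Y\}}\exp\{\beta_0^{\mathsf T}(T(\mathbf y)-T)\}=\frac{Z_{\rm far}}{\pi(\mathbf Y)}\le e^{-\varepsilon n}. \tag{6}$$

Replacing $\beta_0$ by $\beta$ multiplies each term by at most $e^{Cn|\beta-\beta_0|}$, which gives (5).

If $\mathcal F=\{\mathbf Y\}$, then $L$ is constant. Otherwise $L<1$ everywhere, while $L(u\beta_0)\to1$ as $u\to\infty$, because every term in (6) is less than one. In neither case does $\hat\beta$ exist.

A case-control sample is obtained by conditioning on an event of probability at least $1/(C\sqrt n)$. The exceptional probability is therefore $O(n^{-1/2})$ for such a sample. □

Below the threshold, $S$ says almost nothing about a fixed small fraction of the outcomes, although its entropy may be of order $n$.

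LEMMA 2.2. *Let Conditions 1.1 and 1.2 hold, and suppose that $\limsup q/q^*<1$. There is $\delta\in(0,1/4)$ such that, for a sample of $\nu=n-o(n)$ independent subjects and $N=\lfloor\delta n\rfloor$,*

$$I(Y_1,\ldots,Y_{2N};S\mid\mathbf X)=o(n).$$

PROOF. Choose $\delta$ so that $\kappa n\le h(\nu-2N)$ for large $n$. The mutual information equals $H(S\mid\mathbf X)-H(S'\mid\mathbf X')$, where primes refer to the last $\nu-2N$ subjects.

Subtracting an integer from each confounder does not change $\sigma(S)$, so we may assume $\mathbb Ea(j)^2\le K+1$. An integer-valued variable with variance $v$ has entropy at most $\frac12\log\{2\pi e(v+1/12)\}$. As $q=O(n/\log n)$,

$$H(S\mid\mathbf X)\le(q+1)(\tfrac12\log n+C)=\kappa n+o(n).$$

On the other hand, $H(S'\mid\mathbf X')$ is the mean of $-\log(Z'_{\rm near}+Z'_{\rm far})$. This variable is nonnegative, and by (4) it is at least $\kappa n-o_p(n)$. Since $\kappa$ is bounded, $H(S'\mid\mathbf X')\ge\kappa n-o(n)$. □

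**3. An entropy bound for the information lost by conditioning.** With $r=z-\ell(a)$, the efficient score is $W=\sum_ir(X_i)(Y_i-p_i)$ and the conditional score is $W-\mathbb E[W\mid S,\mathbf X]$. The information lost by conditioning is thus the variance of $\mathbb E[W\mid S,\mathbf X]$. We bound it for a general real function $r$, a general function $b$ of $X$ with values in an integer lattice, and any $p(X)\in(0,1)$.

DEFINITION 3.1. A symmetric function $\varphi(X_1,X_2)$ is a *kernel* for $(r,b)$ if

$$\mathbb E[\varphi\mid X_1]=w(X_1)r(X_1),\qquad\mathbb E[\varphi\mid b(X_1)+b(X_2)]=0. \tag{7}$$

The proof below extracts fair signs from biased outcomes, in the spirit of von Neumann (1951). A related principle, that a short message about one sample carries little Fisher information about its correlation with another, appears in Hadar et al. (2019). Here the statistic depends on the covariates as well as the outcomes, and the kernel serves to overcome this.

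THEOREM 3.1. *For $n$ independent and identically distributed subjects, let*

$$W=\sum_ir(X_i)(Y_i-p_i),\qquad R=\sum_ib(X_i)Y_i .$$

*Let $\varphi$ be a kernel for $(r,b)$, let $\omega>2$, and suppose that $M^\omega=2\,\mathbb E[|\varphi|^\omega(w_1w_2)^{1-\omega}]$ is finite. Then for $1\le N\le n/2$,*

$$\big\|\mathbb E[W\mid R,\mathbf X]\big\|_2\le M\left\{1+\frac n{2\sqrt N}\left(\frac{2\,I(Y_1,\ldots,Y_{2N};R\mid\mathbf X)}N\right)^{1/2-1/\omega}\right\}. \tag{8}$$

PROOF. *Step 1: extracting signs.* Using independent randomization, attach a variable $\zeta_1\in\{-1,0,1\}$ to subjects 1 and 2. If both are cases, set $\zeta_1=1$ with probability $(1-p_1)(1-p_2)$. If both are controls, set $\zeta_1=-1$ with probability $p_1p_2$. In all other circumstances set $\zeta_1=0$. Then

$$\mathbb P(\zeta_1=1\mid\mathbf X)=\mathbb P(\zeta_1=-1\mid\mathbf X)=w_1w_2. \tag{9}$$

Put $\chi_1=\varphi(X_1,X_2)/(w_1w_2)$, so that $\|\zeta_1\chi_1\|_\omega=M$. Define $\zeta_k$ and $\chi_k$ in the same way from subjects $2k-1$ and $2k$, for $k\le N$. Let $J_k=|\zeta_k|$ and $\mathbf J=(J_k)$, and call pair $k$ *selected* if $J_k=1$.

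Write $W_i=r(X_i)(Y_i-p_i)$ and

$$\Phi_{ij}=\varphi(X_i,X_j)\left\{\frac{Y_iY_j}{p_ip_j}-\frac{(1-Y_i)(1-Y_j)}{(1-p_i)(1-p_j)}\right\}.$$

Then $\Phi_{12}=\mathbb E[\zeta_1\chi_1\mid\mathbf X,\mathbf Y]$, so $\|\Phi_{12}\|_2\le M$. By (7),

$$\mathbb E[\Phi_{12}\mid X_1,Y_1]=w_1r(X_1)\Big\{\frac{Y_1}{p_1}-\frac{1-Y_1}{1-p_1}\Big\}=W_1 .$$

The variables $\Phi_{ij}-W_i-W_j$, $i<j$, are therefore orthogonal, each with norm at most $M$. It follows that

$$\frac1{n-1}\sum_{i<j}\Phi_{ij}=W+D,\qquad\|D\|_2\le M .$$

The variable $F=\mathbb E[W\mid R,\mathbf X]$ is invariant under permutations of the subjects, so $\mathbb E[F\Phi_{ij}]$ is the same for all pairs. With $u_k=\mathbb E[\zeta_k\mid R,\mathbf X,\mathbf J]$, we obtain

$$\mathbb EF^2=\mathbb E[FW]=\frac n{2N}\mathbb E\Big[F\sum_{k\le N}\zeta_k\chi_k\Big]-\mathbb E[FD]=\frac n{2N}\mathbb E\Big[F\sum_{k\le N}u_k\chi_k\Big]-\mathbb E[FD].$$

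Hence

$$\|F\|_2\le M+\frac n{2N}\Big\|\sum_{k\le N}u_k\chi_k\Big\|_2. \tag{10}$$

*Step 2: orthogonality.* Let $B_k=b(X_{2k-1})+b(X_{2k})$. Let $\mathcal U$ be the $\sigma$-field generated by $\mathbf J$, the sums $B_k$ of the selected pairs, and the covariates of all subjects outside the selected pairs.

Given $(\mathbf X,\mathbf J)$, the $\zeta_k$ of the selected pairs are independent fair signs, by (9). They are independent of the outcomes of the remaining subjects, whose law depends only on $\mathbf J$ and their own covariates. A selected pair contributes $B_k(1+\zeta_k)/2$ to $R$. Thus the law of $(\zeta_1,\ldots,\zeta_N,R)$ given $(\mathbf X,\mathbf J)$ is $\mathcal U$-measurable. Equivalently, this vector is conditionally independent of $\mathbf X$ given $\mathcal U$.

In particular, $u_k=\mathbb E[\zeta_k\mid R,\mathcal U]$, and $\mathbf X$ has the same law given $(R,\mathcal U)$ as given $\mathcal U$. Under this law the selected pairs of covariates are independent. Each has the law of $(X_1,X_2)$ weighted by $w_1w_2$ and conditioned on its sum $B_k$. On $\{J_1=1\}$, (7) therefore gives

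$$\mathbb E[\chi_1\mid R,\mathcal U]=\frac{\mathbb E[\varphi\mid B_1]}{\mathbb E[w_1w_2\mid B_1]}=0,$$

and likewise for each $k$. Since $u_k=0$ when $J_k=0$, the terms $u_k\chi_k$ are orthogonal. By symmetry, Hölder's inequality and $|u_1|\le J_1$,

$$\Big\|\sum_{k\le N}u_k\chi_k\Big\|_2^2=N\,\mathbb E[u_1^2\chi_1^2]\le NM^2(\mathbb Eu_1^2)^{1-2/\omega}. \tag{11}$$

*Step 3: entropy.* A random sign with mean $u$ has entropy at most $\log2-u^2/2$. The $\zeta_k$ are independent given $(\mathbf X,\mathbf J)$, so subadditivity of entropy gives

$$\frac N2\,\mathbb Eu_1^2\le I(\zeta_1,\ldots,\zeta_N;R\mid\mathbf X,\mathbf J)\le I(\zeta_1,\ldots,\zeta_N;R\mid\mathbf X)\le I(Y_1,\ldots,Y_{2N};R\mid\mathbf X).$$

The second inequality holds because $\mathbf J$ is a function of the $\zeta_k$, and the third is data processing. Substitution in (11) and (10) proves (8). □

It remains to construct kernels. If $\mathbb E[wr\mid a]=0$, then

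$$\varphi=w_1r(X_1)+w_2r(X_2) \tag{12}$$

is a kernel for every $b$ that depends only on $a$. For the efficient score, however, $wr$ is orthogonal only to the affine functions of $a$. We then need the fact that approximate solutions of Cauchy's functional equation are close to affine, with a constant free of $q$. The next proof is a discrete, many-dimensional form of an argument of Johnson and Barron (2004). The operator $Q$ in Lemma 3.2 is studied in one dimension by Johnson (2019).

LEMMA 3.1. *Under Condition 1.3, for all functions $\psi$ and $G$,*

$$\inf_{\lambda\ {\rm affine}}\|\psi(a)-\lambda(a)\|_2\le C\,\|\psi(a_1)+\psi(a_2)-G(a_1+a_2)\|_2. \tag{13}$$

*Also, $\|\lambda(a)\|_*\le C\|\lambda(a)\|_1$ for every affine $\lambda$.*

PROOF. Both claims are preserved under a change of measure with density in $[1/K,K]$, so we work under $\mu$. Note that $v_j<K$ by (i). Let $a^{j,v}$ denote $a$ with its $j$th coordinate set to $v$, and let

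$$\sigma_{j,v}(a)=\frac{\mathbf 1(a(j)=v)}{\mu_j(v\mid a)}-1 .$$

For any function $g$,

$$\mathbb Eg(a^{j,v})=\mathbb Eg+\mathbb E[g\sigma_{j,v}],\qquad\mathbb Eg(a^{j,v})^2\le K\,\mathbb Eg^2. \tag{14}$$

Fix $v\in\{0,1\}$ and $l\ne j$. The variable $\sigma_{l,v}$ has mean zero given $a(-l)$, and changing $a(l)$ changes $\sigma_{j,v}$ by at most $K^2c_{jl}$. Hence $|\mathbb E\sigma_{j,v}\sigma_{l,v}|\le2K^2c_{jl}$. Also $\mathbb E\sigma_{j,v}^2\le K$. By (ii), the Gram matrix of $(\sigma_{j,v})_j$ has bounded operator norm, and so

$$\sum_j(\mathbb E[g\sigma_{j,v}])^2\le C\,\mathbb Eg^2. \tag{15}$$

Now put $\xi(a,a')=\psi(a)+\psi(a')-G(a+a')$. With $a'\sim\mu$, define

$$\bar\xi(a)=\mathbb E_{a'}\xi(a,a'),\qquad\xi_{j,v}(a)=\mathbb E_{a'}[\xi(a,a')\sigma_{j,v}(a')],\qquad c_j=\mathbb E_{a'}[\psi(a'^{\,j,1})-\psi(a'^{\,j,0})].$$

For $0\le v<v_j$ we have $a^{j,v+1}+a'^{\,j,0}=a^{j,v}+a'^{\,j,1}$. The function $G$ therefore cancels in

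$$\xi(a^{j,v+1},a'^{\,j,0})-\xi(a^{j,v},a'^{\,j,1})=\psi(a^{j,v+1})-\psi(a^{j,v})-\psi(a'^{\,j,1})+\psi(a'^{\,j,0}).$$

Average over $a'$ and use (14). The function $\tilde\psi(a)=\psi(a)-\bar\xi(a)-\sum_jc_ja(j)$ then satisfies

$$\tilde\psi(a^{j,v+1})-\tilde\psi(a^{j,v})=\xi_{j,0}(a^{j,v+1})-\xi_{j,1}(a^{j,v}).$$

By (iii), (14), and (15) applied to $\xi(a,\cdot)$,

$$\operatorname{Var}\tilde\psi\le C\sum_j\mathbb E(\xi_{j,0}^2+\xi_{j,1}^2)\le C\,\mathbb E\xi^2 .$$

Since $\|\bar\xi\|_2\le\|\xi\|_2$, this proves (13).

The $j$th slope of an affine $\lambda$ is $\mathbb E[\lambda(\sigma_{j,1}-\sigma_{j,0})]$. By (15), its slope vector has length at most $C\|\lambda\|_2$. If $\lambda$ is centered and its slope vector has length one, then (iii), applied to $e^{t\lambda/2}$, gives

$$\mathbb Ee^{t\lambda}-(\mathbb Ee^{t\lambda/2})^2\le Ct^2\,\mathbb Ee^{t\lambda},\qquad|t|\le1 .$$

Iterating, as in Aida and Stroock (1994), we find $\mathbb Ee^{t\lambda}\le\prod_{k\ge0}(1-Ct^24^{-k})^{-2^k}\le2$ for $|t|$ below a small constant. Thus $\|\lambda\|_*\le C\|\lambda\|_2$ for every affine $\lambda$. In particular $\|\lambda\|_4\le C\|\lambda\|_2$, and then $\|\lambda\|_2\le\|\lambda\|_1^{1/3}\|\lambda\|_4^{2/3}$ gives $\|\lambda\|_2\le C\|\lambda\|_1$. □

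LEMMA 3.2. *Under Condition 1.3 there is $\omega'\in(2,4)$, depending only on $K$, with the following property. If $\|wr\|_4<\infty$ and $\mathbb E[wr\lambda(a)]=0$ for all affine $\lambda$, then $(r,b)$ with $b=(1,a)$ has a kernel satisfying $\|\varphi\|_{\omega'}\le C\|wr\|_4$.*

PROOF. Let $B=a_1+a_2$ and

$$Q\psi(a_1)=\mathbb E\big[\,\mathbb E[\psi(a_1)\mid B]\,\big|\,a_1\big].$$

The operator $Q$ is self-adjoint and nonnegative on $L^2$, and is a contraction on $L^4$. As $\mathbb E[a_1\mid B]=B/2$, it preserves the affine functions, and hence also their orthogonal complement $\mathcal N$. For $\psi\in\mathcal N$, take $G=2\mathbb E[\psi(a_1)\mid B]$ in (13) to get

$$\|\psi\|_2^2\le C\{2\|\psi\|_2^2-4\langle\psi,Q\psi\rangle\}.$$

So $2Q$ has norm at most $\varrho$ on $\mathcal N$, for a constant $\varrho<1$.

The function $g=\mathbb E[wr\mid a]$ lies in $\mathcal N$. Thus $\|(2Q)^kg\|_2\le\varrho^k\|g\|_4$ and $\|(2Q)^kg\|_4\le2^k\|g\|_4$. Choose $\vartheta\in(0,1)$ with $\varrho^{1-\vartheta}2^\vartheta<1$, and let $1/\omega'=(1-\vartheta)/2+\vartheta/4$. By Hölder's inequality, $\psi=\sum_{k\ge0}(2Q)^kg$ satisfies $\|\psi\|_{\omega'}\le C\|g\|_4$. It is centered and solves $\psi-2Q\psi=g$. Hence

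$$\varphi=\sum_{i=1,2}\{w_ir(X_i)-g(a_i)+\psi(a_i)\}-2\,\mathbb E[\psi(a_1)\mid B]$$

satisfies (7) and the stated bound. □

**4. A conditional central limit theorem.** We treat two settings together.

*Setting A.* Condition 1.3 holds, $\mathcal V$ is the space of affine functions of $a$, $r=z-\ell(a)$, and $b=(1,a)$.

*Setting B.* $\mathcal V$ is the space of all functions of $a$, $r=z-m(a)$, and $b=(1,a,\lfloor nm(a)\rfloor)$, with integer parts taken coordinatewise.

In both settings let

$$W=\sum_ir(X_i)(Y_i-p_i),\qquad R=\sum_ib(X_i)Y_i,\qquad\Gamma=\mathbb E[wr^{\otimes2}].$$

Then $R$ determines $S$, and $\Gamma$ equals $\Sigma$ or $\Sigma_*$, respectively.

LEMMA 4.1. *Let $\theta$ be any function satisfying Condition 1.1, and let $\Pi$ be the projection on $\mathcal V$ for the inner product $\mathbb E[wg_1g_2]$. In either setting, $\|\Pi g\|_*\le C\|g\|_*$. In particular, $\|\,|r|\,\|_*\le C$.*

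PROOF. In Setting A, $\|\Pi g\|_1^2\le\mathbb E[w(\Pi g)^2]\,\mathbb Ew^{-1}\le C\,\mathbb Eg^2$, and Lemma 3.1 applies. In Setting B, take $c=\|g\|_*$. Jensen's inequality gives $\mathbb E[we^{|\Pi g|/c}]\le\mathbb E[we^{|g|/c}]\le1$, so $\mathbb Ee^{|\Pi g|/(2c)}\le(\mathbb Ew^{-1})^{1/2}$. □

We also need two facts about case-control samples. First, a sum $\sum_iG(X_i,Y_i)$ has the same mean as in a cohort sample, and its variance and moment generating function are no larger. This follows from the law of total variance and the arithmetic–geometric mean inequality. Hence, under either form of sampling,

$$\mathbb E\exp\Big\{n^{-1/2}\sum_ig(X_i)(Y_i-p_i)\Big\}=O(1)\qquad\text{whenever }\|g\|_*=O(1). \tag{16}$$

Second, $\mathbb E[r(Y-p)Y]=-\mathbb E[r(Y-p)(1-Y)]=\mathbb E[wr]=0$, so

$$\mathbb E[r(X)(Y-p)\mid Y]=0. \tag{17}$$

THEOREM 4.1. *Let Conditions 1.1 and 1.2 hold, and suppose that $\limsup q/q^*<1$. In either setting, under cohort or case-control sampling, for every $t\in\mathbb R^d$,*

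$$\mathbb E\big[e^{t^{\mathsf T}W/\sqrt n}\,\big|\,R,\mathbf X\big]-e^{t^{\mathsf T}\Gamma t/2}\to0\qquad\text{in }L^2. \tag{18}$$

PROOF. By (16) the exponentials are bounded in every $L^k$, so convergence in probability suffices.

*Step 1: independent subjects.* Consider a sample of $\nu=n-o(n)$ independent subjects, and put $g=t^{\mathsf T}r$. For $0\le s\le1$, let $P_s$ have the same law of $X$ as $P$ and have logit $\theta+sg/\sqrt n$. Let $p^s$, $w^s$, $\Pi_s$ and $\mathbb E_s$ refer to $P_s$. Condition 1.1 holds uniformly in $s$. The entropy $h$ changes by $O(n^{-1/2})$, since binary entropy is a Lipschitz function of the logit. We claim that

$$\sup_{0\le s\le1}\mathbb E_s\big|\mathbb E_s[U_s\mid R,\mathbf X]\big|\to0,\qquad\text{where }U_s=n^{-1/2}\sum_{i\le\nu}g_i(Y_i-p_i^s). \tag{19}$$

It is enough to prove this along an arbitrary sequence $s=s_n$. Write $g=\Pi_sg+(g-\Pi_sg)$. Since $\Pi_0g=0$ and $|w^s-w|\le|g|/\sqrt n$, Lemma 4.1 gives

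$$\mathbb E[w^s(\Pi_sg)^2]=\mathbb E[(w^s-w)\,g\,\Pi_sg]=O(n^{-1/2}).$$

The contribution of $\Pi_sg$ to $U_s$ therefore tends to zero in $L^2(P_s)$.

Under $P_s$, the pair $(g-\Pi_sg,\,b)$ has a kernel bounded in $L^{\omega'}$ for a fixed $\omega'>2$. It is given by Lemma 3.2 in Setting A and by (12) in Setting B. Fix $\omega\in(2,\omega')$. All moments of $1/w^s$ are bounded, so Hölder's inequality shows that $M=O(1)$ in Theorem 3.1.

Take $N$ from Lemma 2.2, applied to $P_s$. In Setting B the statistic $R$ consists of $S$ and $d$ further integers, each with variance $O(n^3)$ and hence entropy $O(\log n)$. In both settings, then, $I(Y_1,\ldots,Y_{2N};R\mid\mathbf X)=o(n)$. The right side of (8) is $o(\sqrt n)$, and (19) follows.

The likelihood ratio of the sample under $P_s$ relative to $P$ is

$$\Lambda_s=\exp\{st^{\mathsf T}W/\sqrt n-A_s\},$$

where $A_s$ depends only on $\mathbf X$. Taylor expansion of $\log(1+e^\theta)$ gives

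$$A_1=\frac1{2n}\sum_iw_ig_i^2+O\Big(n^{-3/2}\sum_i|g_i|^3\Big)=\tfrac12t^{\mathsf T}\Gamma t+o_p(1). \tag{20}$$

Since $\partial_s\Lambda_s=\Lambda_sU_s$, Bayes' formula and (19) yield

$$\mathbb E\big|\mathbb E[\Lambda_1\mid R,\mathbf X]-1\big|\le\int_0^1\mathbb E_s\big|\mathbb E_s[U_s\mid R,\mathbf X]\big|\,ds\to0 .$$

Together with (20), this proves (18) for $\nu$ independent subjects, and in particular for a cohort sample.

*Step 2: case-control sampling.* Draw $\nu=n-\lceil n^{2/3}\rceil$ independent subjects, with statistics $W'$, $R'$ and covariates $\mathbf X'$. With probability tending to one they include at most $nf$ cases and at most $n(1-f)$ controls. On that event, add independent cases and controls to reach these numbers. Otherwise replace the sample by a new case-control sample. After random ordering, the result is exactly a case-control sample. Let $W$, $R$ and $\mathbf X$ refer to it.

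By (17), $W-W'=O_p(n^{1/3})$. With (16), this gives $e^{t^{\mathsf T}W/\sqrt n}-e^{t^{\mathsf T}W'/\sqrt n}\to0$ in $L^1$.

Let $\mathcal H$ be generated by $R'$, $\mathbf X'$, all the later draws and the ordering. The later draws depend on the first sample only through its number of cases, which is a coordinate of $R'$. Hence

$$\mathbb E[e^{t^{\mathsf T}W'/\sqrt n}\mid\mathcal H]=\mathbb E[e^{t^{\mathsf T}W'/\sqrt n}\mid R',\mathbf X'],$$

and by Step 1 this differs from $e^{t^{\mathsf T}\Gamma t/2}$ by $o(1)$ in $L^1$. As $(R,\mathbf X)$ is $\mathcal H$-measurable, taking conditional expectations given $(R,\mathbf X)$ completes the proof. □

**5. Application: asymptotics for the conditional logistic estimator.** If $U-T$ is a function of $(S,\mathbf X)$, then (2) gives

$$\mathcal L_n(t):=\log\frac{L(\beta_0+t/\sqrt n)}{L(\beta_0)}=\frac{t^{\mathsf T}U}{\sqrt n}-\log\mathbb E\big[e^{t^{\mathsf T}U/\sqrt n}\,\big|\,S,\mathbf X\big]. \tag{21}$$

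The following lemma allows us to differentiate approximations to the last term.

LEMMA 5.1. *Let $M_n$ and $\tilde M_n$ be everywhere finite moment generating functions of random probability measures on $\mathbb R^d$. Suppose that $M_n(t)=O_p(1)$ and $M_n(t)-\tilde M_n(t)=o_p(1)$ for each $t$. Then $\log M_n-\log\tilde M_n$ and its first two derivatives tend to zero in probability, uniformly on compact sets.*

PROOF. On a compact subset of $\mathbb C^d$, the modulus of a moment generating function is bounded by the sum of its values at the vertices of a real cube. By Montel's theorem, $M_n$ and $\tilde M_n$ are tight as random entire functions. Any limit in law of their difference vanishes at all rational real points, and hence identically. The claim follows from Cauchy's estimates and the bound $M_n(t)\ge1/M_n(-t)$ for real $t$, which holds for $\tilde M_n$ as well. □

THEOREM 5.1. *Let Conditions 1.1 and 1.2 hold, let the eigenvalues of $\Sigma_*$ be at least $1/K$, and suppose that $\limsup q/q^*<1$. Under cohort or case-control sampling, $\hat\beta$ exists with probability tending to one, and*

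$$\sqrt n(\hat\beta-\beta_0)=O_p(1),\qquad n^{-1}\mathcal I(\hat\beta)\ge\Sigma_*-o_p(1).$$

PROOF. Use Setting B, and take $U=W+V$ in (21), where $V=\sum_im(a_i)(Y_i-p_i)$. The vector $V$ is within $\sqrt d$ of

$$n^{-1}\sum_i\lfloor nm(a_i)\rfloor Y_i-\sum_im(a_i)p_i,$$

which is a function of $(R,\mathbf X)$. Condition first on $(R,\mathbf X)$, and apply (16), (18) and the Cauchy–Schwarz inequality, to obtain

$$\mathbb E[e^{t^{\mathsf T}U/\sqrt n}\mid S,\mathbf X]=e^{t^{\mathsf T}\Sigma_*t/2}\,\mathbb E[e^{t^{\mathsf T}V/\sqrt n}\mid S,\mathbf X]+o_p(1).$$

The logarithm of the last expectation is convex in $t$. By Lemma 5.1,

$$-\nabla^2\mathcal L_n(t)\ge\Sigma_*-o_p(1)$$

uniformly on compact sets. Also $\nabla\mathcal L_n(0)=(U-\mathbb E[U\mid S,\mathbf X])/\sqrt n=O_p(1)$.

Given $\varepsilon>0$, there is therefore a ball about zero such that, with probability at least $1-\varepsilon$ for large $n$, $\mathcal L_n$ is strictly concave on the ball and negative on its boundary. As $\mathcal L_n$ is concave and $\mathcal L_n(0)=0$, it then has a unique maximizer, which lies in the ball. □

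Our main result is the following. Let $\Delta_n=n^{-1/2}\sum_i\{z_i-\ell(a_i)\}(Y_i-p_i)$.

THEOREM 5.2. *Let Conditions 1.1 and 1.3 hold, let the eigenvalues of $\Sigma$ be at least $1/K$, and suppose that $\limsup q/q^*<1$. Under cohort or case-control sampling the following hold.*

(a) *Uniformly on compact sets, $\mathcal L_n(t)=t^{\mathsf T}\Delta_n-\frac12t^{\mathsf T}\Sigma t+o_p(1)$.*

(b) *The estimator exists with probability tending to one, $\sqrt n(\hat\beta-\beta_0)=\Sigma^{-1}\Delta_n+o_p(1)$, and $n^{-1}\mathcal I(\hat\beta)=\Sigma+o_p(1)$. Moreover,*

$$\sqrt n\,\Sigma^{1/2}(\hat\beta-\beta_0)\xrightarrow{d}\mathcal N(0,I_d),\qquad2\log\frac{L(\hat\beta)}{L(\beta_0)}\xrightarrow{d}\chi^2_d .$$

(c) *For $d=1$, the exact interval, consisting of those $\beta$ under which both conditional tail probabilities of the observed $T$ exceed $\alpha/2$, has endpoints*

$$\hat\beta\pm z_{\alpha/2}(n\Sigma)^{-1/2}+o_p(n^{-1/2}),$$

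*where $z_{\alpha/2}$ is the upper $\alpha/2$ point of the standard normal law.*

(d) *Let $P^t$ have the same law of $X$ as $P$ and have logit $\theta+t^{\mathsf T}(z-\ell)/\sqrt n$, so that $P^t$ satisfies* (1) *with exposure coefficient $\beta_0+t/\sqrt n$. The log likelihood ratio of the entire sample under $P^t$ relative to $P$, with the same number of cases under case-control sampling, is also $t^{\mathsf T}\Delta_n-\frac12t^{\mathsf T}\Sigma t+o_p(1)$.*

*If $m$ is affine, Condition 1.3 may be replaced by Condition 1.2.*

PROOF. Use Setting A, or Setting B when $m$ is affine. In both cases $r=z-\ell$, $\Gamma=\Sigma$ and $W=\sqrt n\Delta_n$. Since $\ell$ is affine, we may take $U=W$ in (21). Theorem 4.1 gives

$$M_n(t):=\mathbb E[e^{t^{\mathsf T}\Delta_n}\mid S,\mathbf X]=e^{t^{\mathsf T}\Sigma t/2}+o_p(1).$$

By Lemma 5.1, the expansion in (a) holds together with its first two derivatives. Concavity then gives the first three claims of (b). Lyapunov's theorem gives $\Sigma^{-1/2}\Delta_n\to\mathcal N(0,I_d)$ in law, and the remaining claims follow. For a case-control sample it is applied given $\mathbf Y$: the summands are then independent and, by (17), centered, with total covariance $n\Sigma$.

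For (c), the conditional moment generating function of $\Delta_n$ under $\beta_0+t/\sqrt n$ is

$$M_n(t+u)/M_n(t)=\exp\{u\Sigma t+u^2\Sigma/2\}+o_p(1).$$

Passing to almost surely convergent subsequences shows that its conditional distribution function is uniformly within $o_p(1)$ of that of $\mathcal N(\Sigma t,\Sigma)$. The two tail probabilities are thus within $o_p(1)$ of the standard normal tails at $(\Delta_n-\Sigma t)/\sqrt\Sigma$. They are monotone in $t$, so this holds uniformly on compact sets. They therefore equal $\alpha/2$ at $t=\Delta_n/\Sigma\pm z_{\alpha/2}\Sigma^{-1/2}+o_p(1)$.

For a cohort sample, (d) is the expansion of $\log\Lambda_1$ given by (20). For a case-control sample (20) remains valid, by the comparison of means and variances preceding (16). The likelihood ratio is then $\Lambda_1$ multiplied by

$$(f/f_t)^{nf}\{(1-f)/(1-f_t)\}^{n(1-f)},\qquad f_t=P^t(Y=1).$$

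Since $\mathbb E[wr]=0$, we have $f_t-f=O(1/n)$. The logarithm of this factor is $O(n(f_t-f)^2)=o(1)$. □

## 6. Discussion.

**Efficiency.** By parts (a) and (d) of Theorem 5.2, the conditional likelihood has the same local expansion as the full likelihood in a $d$-dimensional submodel with no nuisance parameters. Along any subsequence on which $\Sigma$ converges, the convolution and local asymptotic minimax theorems [van der Vaart (1998), Chapter 8] identify the limit of $\Sigma^{-1}$ as the optimal asymptotic covariance, and $\hat\beta$ attains it. The last sentence of the theorem covers, for example, the case where $\beta_0=0$ and $\mathbb E[z\mid a]$ is affine, with no weak dependence assumption.

**Sampling designs.** Suppose that the study base consists of independent and identically distributed subjects, and that selection depends only on their disease statuses. This covers all eight designs in Table 1 of Arratia, Goldstein and Langholz (2005). Given the statuses and the selected set, the data form a case-control sample in our sense. Its law $P$ is obtained from the study base law by reweighting cases and controls, which changes only the intercept in (1).

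If the prevalence and the sampled case fraction stay away from 0 and 1, the weights are bounded above and below. Conditions 1.1 and 1.3 then pass from the study base to $P$. Our theorems hold along every sequence satisfying their hypotheses, so they apply conditionally when the numbers of cases and controls are random.

The alternatives in Theorem 5.2(d) can be realized in the study base by changing the covariate laws of cases and controls while keeping the prevalence fixed. The law of the statuses and of the selection is then unchanged. Hence $\hat\beta$ is efficient for every such design when the covariate distribution is unknown. This answers the efficiency question of Arratia, Goldstein and Langholz (2005) for identically distributed subjects, up to the largest possible number of confounders. For the unconditional estimator in fixed dimension, the corresponding results are those of Prentice and Pyke (1979) and Breslow, Robins and Wellner (2000).

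**Exact tests.** The threshold applies to every exactly similar test. Suppose that a test of $\beta=\beta_1$ has size $\alpha$ given $\mathbf X$ for all $(\gamma_0,\gamma)$. By completeness of $S$, it has size $\alpha$ given $(S,\mathbf X)$, so its probability of rejecting the observed data is at most $\alpha/L(\beta_1)$. Above the threshold, (5) bounds its power by $\alpha+o(1)$ whenever $|\beta_1-\beta_0|\le c$. This argument does not restrict procedures that are only approximately valid.

**Further work.** The proof of Theorem 3.1 uses identically distributed subjects, whereas Arratia, Goldstein and Langholz (2005) allow deterministic covariates when $q=0$. It would be useful to have a condition on a fixed design that can replace randomness. We do not know whether full efficiency holds under Condition 1.2 alone, nor what happens when $q/q^*\to1$. Finally, the results concern the likelihood (2) itself, and do not provide a fast way to compute it when $q$ is large.
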